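\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, enumerate, hyperref}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\rcd}{RCD}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}

\title[Maximal rank rigidity via harmonic maps]{Maximal rank rigidity of small RCD(K,N) spaces via harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

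\begin{abstract}
Zamora and Zhu proved that the fundamental group of an $\rcd(K,N)$ space of sufficiently small diameter has rank at most $N$, with equality only for spaces homeomorphic to infranilmanifolds.

We give a short proof of this theorem. Both of its assertions are read off from one equivariant harmonic map from the universal cover to a nilpotent Lie group. When the rank is maximal, this map is itself the homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Bochner, a closed $N$-manifold with non-negative Ricci curvature has first Betti number at most $N$, with equality only for flat tori. Both facts can be seen from one object: the Albanese map is a submersion onto a torus, and it is a covering when the dimensions agree.

If the Ricci curvature is only bounded below and the diameter is small, the fundamental group is virtually nilpotent but need not be virtually abelian, and the natural invariant is its rank. The \emph{rank} of a polycyclic group is its Hirsch length. The rank of a finitely generated group is that of any polycyclic subgroup of finite index, and is infinite if there is no such subgroup. The role of tori is then played by \emph{infranilmanifolds}. These are the compact quotients $\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group, $A\leq\Aut(G)$ is compact, and $\Gamma\leq G\rtimes A$ is discrete and torsion-free.

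The corresponding rigidity theorem is due to Kapovitch--Wilking \cite{KW} for Riemannian manifolds and to Zamora--Zhu \cite[Theorem 1]{ZZ} for $\rcd(K,N)$ spaces. The purpose of this paper is to give a simpler proof of it.

\begin{mainthm}[Zamora--Zhu]\label{thm:main}
Given $K\in\R$ and $N\geq 1$, there exists $\varepsilon>0$ such that every $\rcd(K,N)$ space $(X,\dd,\mm)$ of diameter at most $\varepsilon$ satisfies $\rank(\pi_1(X))\leq N$. If $\rank(\pi_1(X))=N$, then $X$ is homeomorphic to an $N$-dimensional infranilmanifold.
\end{mainthm}

The homeomorphism we construct is Lipschitz and has a H\"older inverse. We therefore also recover the bi-H\"older refinement conjectured in \cite{ZZ} and first proved by Wang \cite{Wang-covering}.

\subsection{Strategy and Outline}

By the theorem of Breuillard--Green--Tao on groups of moderate growth, a subgroup $\Lambda\leq\pi_1(X)$ of bounded index is, up to a finite kernel, a lattice in a simply connected nilpotent Lie group $G$. Let $Y$ be the universal cover of $X$. We study the $\Lambda$-equivariant solution $u:Y\to G$ of
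\[ \dv(u^{-1}du)=0. \]
This equation involves no metric on $G$, so it can be solved before anything is known about how $G$ compares with $Y$. The proof has three steps.

\begin{enumerate}[(1)]
\item Along a central series the equation is a triangular system of Poisson equations. Hence $u$ exists and is unique up to right translation (Lemma \ref{lem:existence}).
\item After rescaling, $Y$ is close to $\R^k$ for some $k\leq N$. In suitable coordinates on $G$, the map $u$ is then close to a linear surjection (Theorem \ref{thm:linear}). This gives $\dim G\leq N$.
\item If $\dim G=N$, then $u$ is locally injective (Lemma \ref{lem:injective}). It is thus a covering of the simply connected space $G$, and so a homeomorphism. By uniqueness, it turns every deck transformation into an affine map.
\end{enumerate}

Section \ref{sec:related} compares this with earlier work, and Section \ref{sec:prelims} states the results we quote. The two lemmas are proved in Section \ref{sec:lemmas}. Theorems \ref{thm:linear} and \ref{thm:main} are proved in Section \ref{sec:linear}.

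\section{Related results}\label{sec:related}

\subsection{Earlier proofs}
The proof in \cite{ZZ} uses the fine structure of approximate groups \cite{BGT,Zamora} to describe the short elements of $\pi_1(X)$ by nilprogressions. From these it builds a metric on $G$ and a local approximation of $Y$ by $G$. The approximation is glued to a global equivariant map, which is used to show that $X$ is aspherical. The homeomorphism then comes from the Borel conjecture for virtually nilpotent groups, that is, from theorems of Farrell--Hsiang, Freedman--Quinn and Perelman.

Wang's proof \cite{Wang-covering} is the closest to ours, since it also avoids the Borel conjecture by constructing an equivariant homeomorphism. It starts from a non-collapsed universal cover, which in the maximal rank case is supplied by \cite{ZZ}. It keeps the nilprogressions and the global approximation. It then passes to a non-collapsed finite cover, averages local almost splitting maps, and applies the canonical Reifenberg theorem. The recent extension \cite{Wang-fibrations} also rests on nilprogressions and gluing. The inequality in Theorem \ref{thm:main} also follows from the Margulis lemma of Deng--Santos-Rodr\'iguez--Zamora--Zhao \cite{DSZZ}.

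We use no result of \cite{KW,ZZ,Wang-covering,Wang-fibrations,Zamora,DSZZ}. From \cite{BGT} we take only the existence of a finite-by-nilpotent subgroup of bounded index, which gives neither the sharp rank bound nor any information on higher homotopy groups. Beyond that statement, the argument involves no nilprogressions, equivariant Gromov--Hausdorff limits, small subgroups, gluing of approximations, or surgery theory.

\subsection{Harmonic maps}
For abelian $G$, the map $u$ is the lifted Albanese map. The use of harmonic functions for torus rigidity under almost non-negative Ricci curvature is well established; see Colding \cite{Colding} and, for an argument based on the Albanese map, Carron--Mondello--Tewodrose \cite{CMT}. For general $G$, our equation is the harmonic map equation for the torsion-free connection $\nabla_VW=\frac12[V,W]$, studied on surfaces by Dorfmeister--Inoguchi--Kobayashi \cite{DIK}. Equivariant harmonic realizations in nilpotent groups also appear in the study of random walks on covering graphs \cite{IKN}, where harmonicity is imposed only on the abelianization.

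Lemma \ref{lem:injective} is a weak form of the canonical Reifenberg theorem of Cheeger--Jiang--Naber \cite{CJN}; see \cite{BNS,HP,HZ} for $\rcd$ versions. The idea of correcting a map by a matrix at each scale comes from that work. We include a short proof, arranged as a compactness iteration in the manner of Avellaneda--Lin \cite{AL}. The slow rescaling at the start of the proof of Theorem \ref{thm:main} is standard and is also used in \cite{ZZ,Wang-covering}. To the best of our knowledge, Theorem \ref{thm:linear} and the use of the map $u$ in this problem are new.

\section{Preliminary material}\label{sec:prelims}

\subsection{Notation}
We write $B_r(p)$ for an open ball and $tY$ for the space $Y$ with distances multiplied by $t$. Convergence of pointed spaces is in the pointed measured Gromov--Hausdorff sense, after multiplying the measures by suitable constants. Euclidean space always carries Lebesgue measure. Along a convergent sequence of spaces, maps $v_i$ \emph{converge} to $v$ if $v_i(y_i)\to v(y)$ whenever $y_i\to y$. Coordinates are indexed by superscripts, and $|T|$ is the operator norm of a matrix $T$.

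\subsection{$\rcd(K,N)$ spaces}
We use freely the Bishop--Gromov inequality, the Poincar\'e inequality \cite{Rajala}, the compactness of the class of pointed $\rcd(K,N)$ spaces \cite{GMS}, and the chain and Leibniz rules of first order calculus \cite{Gigli}. Divergences and Laplacians are taken in the weak sense, against compactly supported Lipschitz functions. Some references use the condition $\rcd^*(K,N)$, which is equivalent \cite{CM,Li}.

An $\rcd(K,N)$ space is semi-locally simply connected \cite{Wang-slsc}, and its connected covering spaces, with the lifted metric and measure, are $\rcd(K,N)$ spaces \cite{MW}. By an \emph{$\rcd(K,N)$ covering} $(Y,\Lambda)$ we mean a connected regular covering space $Y$ of a compact $\rcd(K,N)$ space $Y/\Lambda$, with deck group $\Lambda$.

\begin{theorem}[Mondino--Naber \cite{MN}]\label{thm:tangent}
Let $Y$ be an $\rcd(K,N)$ space, $N>1$, which is not a point. For almost every $z\in Y$ there is an integer $1\leq k\leq N$ such that $(tY,z)\to(\R^k,0)$ as $t\to\infty$.
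\end{theorem}

\begin{theorem}[De Philippis--Gigli, Kapovitch--Mondino]\label{thm:reifenberg}
Let $(Y_i,p_i)$ be $\rcd(-\delta_i,N)$ spaces, with $\delta_i\to0$, that converge to $(\R^N,0)$.
\begin{enumerate}[(1)]
\item For any $y_i\in B_1(p_i)$ and $r_i\in(0,1]$, one has $(r_i^{-1}Y_i,y_i)\to(\R^N,0)$.
\item For large $i$, the ball $B_1(p_i)$ is a topological $N$-manifold without boundary.
\end{enumerate}
\end{theorem}

Here the measure of $Y_i$ is a multiple of $\mathcal{H}^N$ for large $i$, by \cite[Theorem 1.5]{Kitabeppu} and \cite[Theorem 2.20]{BGHZ}. Part (1) is then the usual combination of Bishop--Gromov with the volume convergence and volume rigidity theorems of \cite{DPG}. Part (2) follows from the Reifenberg theorem of \cite[Appendix A]{CC}; see \cite{KM}.

\subsection{Analysis}

\begin{theorem}[Jiang {\cite[Theorem 3.1]{Jiang}}]\label{thm:gradient}
Let $U$ be an open subset of an $\rcd(K,N)$ space, and let $v\in H^{1,2}_{\mathrm{loc}}(U)$ satisfy $\Delta v\in L^\infty_{\mathrm{loc}}(U)$. Then $v$ is locally Lipschitz. If $r\leq1$ and $B_{8r}(y)\Subset U$, then
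\[ \|\nabla v\|_{L^\infty(B_r(y))}\leq C(K,N)\left(r^{-1}\|v\|_{L^\infty(B_{8r}(y))}+r\|\Delta v\|_{L^\infty(B_{8r}(y))}\right). \]
\end{theorem}

The first assertion below follows from this estimate and Arzel\`a--Ascoli. The second is the stability of the Laplacian \cite[Theorem 4.4]{AH}.

\begin{theorem}[Ambrosio--Honda]\label{thm:stability}
Let $(Y_i,p_i)$ be $\rcd(K,N)$ spaces converging to $(\R^k,0)$, and let $v_i\in H^{1,2}_{\mathrm{loc}}(B_R(p_i))$ be such that $v_i$ and $\Delta v_i$ are uniformly bounded. Then a subsequence of $v_i$ converges to a continuous function $v$ on $B_R(0)$. If $\|\Delta v_i\|_{L^\infty}\to0$, then $v$ is harmonic.
\end{theorem}

\subsection{Group theory}\label{subsec:groups}
All nilpotent Lie groups in this paper are connected and simply connected. We identify such a group $G$ with its Lie algebra by the exponential map. The identity is then $0$, the inverse of $x$ is $-x$, automorphisms are linear, and
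\[ x\cdot y=x+y+\tfrac12[x,y]+\cdots. \]
In linear coordinates, this is a polynomial in $x$, $y$ and the structure constants, and the polynomial depends only on $n=\dim G$.

Linear coordinates are \emph{adapted} if the last basis vector $e_n$ is central. In that case $x\cdot(te_n)=x+te_n$, and we write $\bar x=(x^1,\ldots,x^{n-1})$ for the image of $x$ in $\bar G=G/\R e_n$.

A homomorphism $\rho:\Lambda\to G$ is \emph{cocompact} if $G=\rho(\Lambda)\cdot Q$ for some compact set $Q$. This property passes to quotients of $G$. It implies that a continuous homomorphism $G\to\R$ vanishing on $\rho(\Lambda)$ is bounded, hence zero.

\begin{theorem}[Malcev; see {\cite[Chapter II]{Raghunathan}}]\label{thm:malcev}
Every finitely generated torsion-free nilpotent group is a cocompact lattice in a nilpotent Lie group $G$ whose dimension is its rank. Every automorphism of the lattice extends to an automorphism of $G$.
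\end{theorem}

\begin{theorem}[Breuillard--Green--Tao {\cite[Theorem 1.13]{BGT}}]\label{thm:bgt}
For each $d>0$ there are $j_0(d)$ and $C(d)$ with the following property. Let $\Gamma$ be generated by a finite symmetric set $S$ containing the identity, and suppose $|S^j|\leq j^d|S|$ for some $j\geq j_0(d)$. Then $\Gamma$ has a finite-by-nilpotent normal subgroup of index at most $C(d)$.
\end{theorem}

We apply this as in \cite[Corollary 1.14]{BGT}.

\begin{corollary}\label{cor:lattice}
There are $\varepsilon_0(K,N)>0$ and $C_0(N)$ such that, if $X$ is an $\rcd(K,N)$ space with $\diam(X)\leq\varepsilon_0$, then $\Gamma=\pi_1(X)$ has a normal subgroup $\Lambda$ of index at most $C_0$ with a homomorphism $\rho:\Lambda\to G$ satisfying the following. The kernel of $\rho$ is finite, its image is a cocompact lattice in the nilpotent Lie group $G$, and $\dim G=\rank(\Gamma)$.
\end{corollary}

\begin{proof}
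We may assume $D=\diam(X)>0$. Fix a point $p$ in the universal cover and a Borel fundamental domain $F\subset\overline{B}_D(p)$. The finite set $S=\{\gamma\in\Gamma:\dd(\gamma p,p)\leq3D\}$ generates $\Gamma$. Moreover $\overline{B}_D(p)\subset SF$ and $S^jF\subset\overline{B}_{4jD}(p)$. Fix an integer $j\geq\max\{j_0(N+1),2\cdot4^N\}$. For small $D$, Bishop--Gromov gives
\[ \frac{|S^j|}{|S|}\leq\frac{\mm(\overline{B}_{4jD}(p))}{\mm(\overline{B}_D(p))}\leq2(4j)^N\leq j^{N+1}. \]
Let $\Lambda$ be given by Theorem \ref{thm:bgt}. It is finitely generated, and the torsion subgroup of a finitely generated nilpotent group is finite. So $\Lambda$ has a finite normal subgroup with torsion-free nilpotent quotient, and Theorem \ref{thm:malcev} gives $\rho$. The centralizer of $\Ker\rho$ in $\Lambda$ is nilpotent, has finite index in $\Gamma$, and has Hirsch length $\dim G$. Hence $\rank(\Gamma)=\dim G$.
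\end{proof}

\section{Analytic Lemmas}\label{sec:lemmas}

Let $G$ be a nilpotent Lie group of dimension $n$. Its left invariant Maurer--Cartan form is $M(x)\,dx$, where
\[ M(x)=\sum_{j=0}^{n-1}\frac{(-\ad x)^j}{(j+1)!}. \]
The matrix $M(x)$ is unipotent, so $M(x)^{-1}$ is also a polynomial in $\ad x$.

\begin{definition}
Let $Y$ be an $\rcd(K,N)$ space. A locally Lipschitz map $u:Y\to G$ is \emph{$G$-harmonic} if each component of $\omega_u:=M(u)\,du$ has zero divergence.
\end{definition}

For $g\in G$ and $\alpha\in\Aut(G)$, the chain rule gives
\begin{equation}\label{eq:symmetry}
\omega_{g\cdot u}=\omega_u,\qquad \omega_{u\cdot g}=\Ad(g^{-1})\,\omega_u,\qquad \omega_{\alpha\circ u}=\alpha\,\omega_u.
\end{equation}
So these three operations preserve $G$-harmonic maps.

In adapted coordinates, $M(x)$ depends only on $\bar x$ and fixes $e_n$. Therefore
\begin{equation}\label{eq:triangular}
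\omega_u=\Big(\omega_{\bar u},\ du^n+\sum_{b<n}M^n_b(\bar u)\,du^b\Big).
\end{equation}
In particular, if $u$ is $G$-harmonic, then $\bar u$ is $\bar G$-harmonic. Taking the divergence of $du=M(u)^{-1}\omega_u$, we also find that a $G$-harmonic map satisfies
\begin{equation}\label{eq:laplacian}
\Delta u=\sum_{a,b<n}P_{ab}(\bar u)\,\langle\nabla u^a,\nabla u^b\rangle,\qquad P_{ab}:=-M^{-1}(\partial_aM)\,e_b.
\end{equation}
The terms with $a=n$ or $b=n$ are absent because $\partial_nM=0$ and $Me_n=e_n$. Thus the right hand side does not involve $u^n$. The coefficients of the polynomials $P_{ab}$ are universal polynomials in the structure constants, and they vanish when the structure constants do.

\begin{lemma}\label{lem:existence}
Let $(Y,\Lambda)$ be an $\rcd(K,N)$ covering and $\rho:\Lambda\to G$ a homomorphism to a nilpotent Lie group. There is a $G$-harmonic map $u:Y\to G$ which is equivariant, meaning that
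\[ u(\lambda y)=\rho(\lambda)\cdot u(y)\qquad\text{for all }\lambda\in\Lambda,\ y\in Y. \]
The maps with these properties are exactly the maps $u\cdot g$ with $g\in G$.
\end{lemma}

\begin{proof}
We use induction on $n=\dim G$, the case $n=0$ being trivial. Fix adapted coordinates, and let $\bar u:Y\to\bar G$ be equivariant and $\bar G$-harmonic.

We first lift $\bar u$ equivariantly. Put $w=(\bar u,0):Y\to G$, and choose a compactly supported Lipschitz function $\chi$ with $\sum_\lambda\chi(\lambda^{-1}y)=1$ for all $y$. Define
\[ u_0(y)=\sum_{\lambda\in\Lambda}\chi(\lambda^{-1}y)\,\big(\rho(\lambda)\cdot w(\lambda^{-1}y)\big). \]
The points being averaged all lie on the line over $\bar u(y)$, and left multiplications are affine on such lines. So $u_0$ is a locally Lipschitz equivariant lift of $\bar u$.

By \eqref{eq:symmetry}, the last component $\beta$ of $\omega_{u_0}$ descends to the compact space $Y/\Lambda$. By the Poincar\'e inequality, some $v\in H^{1,2}(Y/\Lambda)$ minimizes $\|\beta+dv\|_{L^2}$, and then $\dv(\beta+dv)=0$. Lift $v$ to $Y$ and put $u=u_0+ve_n$. This map is equivariant since $e_n$ is central. By \eqref{eq:triangular},
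\[ du^n=(\beta+dv)-\sum_{b<n}M^n_b(\bar u)\,du^b. \]
The map $\bar u$ is locally Lipschitz, and its Laplacian is locally bounded by \eqref{eq:laplacian} applied to $\bar G$. Hence $\Delta u^n\in L^\infty_{\mathrm{loc}}$, and $u$ is locally Lipschitz by Theorem \ref{thm:gradient}. Since $\omega_u=(\omega_{\bar u},\beta+dv)$, it is $G$-harmonic.

Right translates of $u$ are equivariant and $G$-harmonic. Conversely, let $u'$ be any such map. After a right translation, it agrees with $u$ at one point. By induction $\overline{u'}=\bar u$, so $u'=u+fe_n$ for a $\Lambda$-invariant function $f$. By \eqref{eq:triangular}, $f$ is harmonic on the compact space $Y/\Lambda$. It is therefore constant, and so it is zero.
\end{proof}

The second lemma takes the place of the inverse function theorem.

\begin{lemma}\label{lem:injective}
Let $(Y_i,p_i)$ be $\rcd(-\delta_i,N)$ spaces, with $\delta_i\to0$, that converge to $(\R^N,0)$. Let $u_i:Y_i\to\R^N$ be locally Lipschitz maps that converge to the identity and satisfy $\|\Delta u_i\|_{L^\infty(B_2(p_i))}\to0$. Then for large $i$,
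\[ |u_i(x)-u_i(y)|\geq\dd(x,y)^2\qquad\text{whenever }y\in B_1(p_i)\text{ and }\dd(x,y)\leq\tfrac12. \]
\end{lemma}

\begin{proof}
For a map $v$ to $\R^N$ defined on a set $B$, let $\dis(v,B)$ be the supremum of $\big||v(x)-v(x')|-\dd(x,x')\big|$ over $x,x'\in B$. There are $\eta,\theta\in(0,\frac14]$ with the following property. If $h:B_1(0)\to\R^N$ is a harmonic map on the unit ball of $\R^N$ with $h(0)=0$ and $\dis(h,B_1(0))\leq\eta$, then $S=Dh(0)^{-1}$ exists and
\begin{equation}\label{eq:improve}
|S|\leq2,\qquad \dis(Sh,B_\theta(0))\leq\eta\theta/2.
\end{equation}
Indeed, these maps are bounded by $2$, so they are uniformly bounded in $C^2(B_{1/2}(0))$. Their $C^1$ limits as $\eta\to0$ are orthogonal maps, which gives the first inequality for small $\eta$. The $C^2$ bound then gives $\dis(Sh,B_\theta(0))\leq C(N)\theta^2$, and the second inequality holds for small $\theta$.

For fixed $i$, call a pair $(y,r)\in B_1(p_i)\times(0,1]$ \emph{good} if there is a matrix $T$ with
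\[ |T|\leq1/r,\qquad \dis(Tu_i,B_r(y))\leq\eta r. \]
We claim that for large $i$, if $(y,r)$ is good, then so is $(y,\theta r)$. Otherwise there are, along a subsequence, counterexamples $(y_i,r_i)$ with matrices $T_i$. Consider
\[ v_i=r_i^{-1}T_i\big(u_i-u_i(y_i)\big) \]
on the unit ball about $y_i$ in $r_i^{-1}Y_i$. In this rescaled metric, $v_i$ has distortion at most $\eta$, and its Laplacian is bounded by $r_i|T_i|\,\|\Delta u_i\|_{L^\infty(B_2(p_i))}\to0$. By Theorems \ref{thm:reifenberg}(1) and \ref{thm:stability}, a subsequence converges to a harmonic map $h$ to which \eqref{eq:improve} applies. In the original metric, for large $i$ we get
\[ |ST_i|\leq2/r_i\leq1/(\theta r_i),\qquad \dis(ST_iu_i,B_{\theta r_i}(y_i))\leq\eta\theta r_i. \]
So $(y_i,\theta r_i)$ is good, and this contradiction proves the claim.

For large $i$, every pair with $r\geq\theta$ is good, with $T$ the identity. By the claim, every pair is good. Given $x\neq y$ as in the statement, take $r=2\dd(x,y)$ and the corresponding matrix $T$. Then
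\[ |u_i(x)-u_i(y)|\geq r\,|Tu_i(x)-Tu_i(y)|\geq r\left(\frac r2-\eta r\right)\geq\frac{r^2}{4}=\dd(x,y)^2.\qedhere \]
\end{proof}

\section{Linearization Theorem}\label{sec:linear}

We now show that on an almost Euclidean covering, the map of Lemma \ref{lem:existence} is almost a linear surjection.

\begin{theorem}\label{thm:linear}
Let $(Y_i,\Lambda_i)$ be $\rcd(K,N)$ coverings such that $\diam(Y_i/\Lambda_i)<1$ and $(Y_i,p_i)\to(\R^k,0)$. Let $\rho_i:\Lambda_i\to G_i$ be cocompact homomorphisms to nilpotent Lie groups of dimension $n$, and let $u_i:Y_i\to G_i$ be the equivariant $G_i$-harmonic maps with $u_i(p_i)=0$. After passing to a subsequence, there are linear coordinates on the groups $G_i$ in which:
\begin{enumerate}[(i)]
\item The structure constants of $G_i$ tend to $0$.
\item $\|\Delta u_i\|_{L^\infty(B_R(p_i))}\to0$ for every $R>0$.
\item The maps $u_i$ converge to a surjective linear map $\R^k\to\R^n$.
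\end{enumerate}
In particular, $n\leq k$.
\end{theorem}

The coordinates are chosen one at a time. Each new one is scaled so that the new components of $u_i$ and of the bracket have total size $1$. The new component of the bracket must vanish in the limit, because around a large triangle it grows like the area, while equivariance bounds it by the perimeter. So it is the new component of $u_i$ that survives. Here are the details.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose a central line in each $G_i$, and let $\bar G_i$ be the quotient. By induction, along a subsequence there are coordinates $x^1,\ldots,x^{n-1}$ on $\bar G_i$ in which (i)--(iii) hold for the maps $\bar u_i$. Let $L:\R^k\to\R^{n-1}$ be their limit. By Theorem \ref{thm:gradient}, both $\bar u_i$ and $|\nabla\bar u_i|$ are bounded on each ball $B_R(p_i)$, uniformly in $i$.

\smallskip
\emph{Step 1: the last coordinate.} Let $\|\cdot\|$ denote the supremum norm on $B_3(p_i)$. Take a linear function $x^n$ on $G_i$ that does not vanish on the chosen line. Subtracting from $u_i^n$ a best approximation by a linear combination of $u_i^1,\ldots,u_i^{n-1}$, and changing $x^n$ accordingly, we arrange that
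\begin{equation}\label{eq:minimal}
\|u_i^n\|\leq\|u_i^n-\ell\circ\bar u_i\|\qquad\text{for every linear }\ell:\R^{n-1}\to\R.
\end{equation}
The coordinates $x^1,\ldots,x^n$ are adapted. So the bracket of $G_i$ has the form
\[ [x,y]=\big([\bar x,\bar y],\,c_i(\bar x,\bar y)\big) \]
for an alternating bilinear form $c_i$ on $\R^{n-1}$.

The numbers $\|u_i^n\|$ and $|c_i|$ are not both zero. If they were, $x^n$ would be a non-zero homomorphism $G_i\to\R$ vanishing at $\rho_i(\lambda)=u_i(\lambda p_i)$ whenever $\lambda p_i\in B_3(p_i)$. These elements $\lambda$ generate $\Lambda_i$ because $\diam(Y_i/\Lambda_i)<1$, so this would contradict cocompactness. We can therefore multiply $x^n$ by a positive constant to get
\begin{equation}\label{eq:normal}
\|u_i^n\|+|c_i|=1.
\end{equation}
This preserves \eqref{eq:minimal}. Pass to a subsequence with $c_i\to c$. The group laws of the $G_i$ then converge, uniformly on bounded sets, to
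\begin{equation}\label{eq:law}
x\cdot y=x+y+\tfrac12c(\bar x,\bar y)\,e_n.
\end{equation}

\smallskip
\emph{Step 2: the maps converge.} Any two points of $Y_i$ at distance at most $2$ can be moved into $B_3(p_i)$ by a single element of $\Lambda_i$. On that ball the maps $u_i$ are uniformly bounded. By equivariance and the convergence of the group laws, there is $C$ independent of $i$ with
\begin{equation}\label{eq:increment}
|u_i(y)^{-1}\cdot u_i(y')|\leq C\qquad\text{for all }y,y'\in Y_i\text{ with }\dd(y,y')\leq2.
\end{equation}
Multiplying these increments along a geodesic from $p_i$, we see that the $u_i$ are uniformly bounded on each ball $B_R(p_i)$. The same holds for $\Delta u_i$, since the right hand side of \eqref{eq:laplacian} involves only $\bar u_i$ and the structure constants. By Theorem \ref{thm:stability}, a subsequence of $u_i^n$ converges to a function $h:\R^k\to\R$ with $h(0)=0$.

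\smallskip
\emph{Step 3: the form $c$ vanishes.} For $y,y'\in\R^k$, put
\[ E(y,y')=h(y')-h(y)-\tfrac12c(Ly,Ly'). \]
By \eqref{eq:law}, the limit of the last coordinate in \eqref{eq:increment} gives $|E(y,y')|\leq C$ whenever $|y-y'|\leq1$. Directly from the definition,
\begin{equation}\label{eq:triangle}
E(y,y'')-E(y,y')-E(y',y'')=\tfrac12c\big(L(y'-y),L(y''-y)\big).
\end{equation}
The right hand side is zero for collinear points. Subdividing a segment, we obtain
\begin{equation}\label{eq:growth}
|E(y,y')|\leq C(1+|y-y'|)\qquad\text{for all }y,y'\in\R^k.
\end{equation}
Now apply \eqref{eq:triangle} to the points $0,ty,ty'$ and let $t\to\infty$. The left hand side is $O(t)$, and the right hand side is $\frac12t^2c(Ly,Ly')$. So $c(Ly,Ly')=0$ for all $y,y'$. Since $L$ is surjective, $c=0$.

\smallskip
\emph{Step 4: conclusion.} We have proved (i), and (ii) follows from \eqref{eq:laplacian}. By Theorem \ref{thm:stability}, $h$ is harmonic. By \eqref{eq:growth}, the function $h=E(0,\cdot)$ has at most linear growth, so it is linear by Liouville's theorem. Finally, \eqref{eq:normal} gives $\|u_i^n\|\to1$, so \eqref{eq:minimal} yields
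\[ \sup_{B_3(0)}|h-\ell\circ L|\geq1\qquad\text{for every linear }\ell:\R^{n-1}\to\R. \]
Thus $h$ is not a linear combination of the components of $L$, and the linear map $(L,h)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N<2$, a compact $\rcd(K,N)$ space is a point, an interval or a circle \cite{KL}, so we assume $N\geq2$. Suppose there are counterexamples $X_i$ with $\diam(X_i)\to0$. Let $Y_i$ be their universal covers and $\Gamma_i=\pi_1(X_i)$, and take $\rho_i:\Lambda_i\to G_i$ from Corollary \ref{cor:lattice}. Then $\dim G_i=\rank(\Gamma_i)\geq N$, so $Y_i$ is non-compact. Since $Y_i/\Lambda_i$ covers $X_i$ with at most $C_0$ sheets,
\[ \diam(Y_i/\Lambda_i)\leq2C_0\diam(X_i)\to0. \]

A subsequence of the $Y_i$, with any base points, converges to a non-compact $\rcd(K,N)$ space. Choose a point $z$ in the limit as in Theorem \ref{thm:tangent}, and points $p_i\in Y_i$ converging to $z$. If $t_i\to\infty$ slowly enough, then $(t_iY_i,p_i)\to(\R^k,0)$ with $k\leq N$, and $t_i\diam(Y_i/\Lambda_i)\to0$. We replace $Y_i$ by $t_iY_i$, which is an $\rcd(-\delta_i,N)$ space with $\delta_i\to0$.

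\smallskip
\emph{The rank bound.} Suppose $\dim G_i>N$ for infinitely many $i$. Dividing repeatedly by central lines, we get quotients of these $G_i$ of dimension $\lfloor N\rfloor+1$. Theorem \ref{thm:linear} applied to the quotients gives $\lfloor N\rfloor+1\leq k\leq N$, which is false. So $\dim G_i=N$ for large $i$.

\smallskip
\emph{The harmonic map is a homeomorphism.} Now apply Theorem \ref{thm:linear} to the groups $G_i$ themselves. We get $k=N$, and along a subsequence the maps $u_i:Y_i\to G_i$ converge to a linear isomorphism. After a fixed change of coordinates, this isomorphism is the identity. Fix $i$ so large that the conclusions of Lemma \ref{lem:injective} and Theorem \ref{thm:reifenberg}(2) hold, and drop it from the notation.

The $\Lambda$-translates of $B_1(p)$ cover $Y$. Hence $Y$ is a topological $N$-manifold and, by equivariance, $u$ is locally injective. By invariance of domain, $u$ is a local homeomorphism.

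The map $u$ is also proper. Indeed, let $Q\subset G$ be compact. If $u(\lambda y)\in Q$ with $y\in B_1(p)$, then $\rho(\lambda)$ lies in the compact set $Q\cdot u(\overline{B}_1(p))^{-1}$. Only finitely many $\lambda$ satisfy this, as $\rho$ has finite kernel and discrete image. So $u$ is a covering map. Since $G$ is simply connected, $u$ is a homeomorphism.

\smallskip
\emph{Deck transformations become affine.} Let $\gamma\in\Gamma$. The kernel of $\rho$ is the set of torsion elements of $\Lambda$, so it is preserved by conjugation by $\gamma$. By Theorem \ref{thm:malcev}, there is $\alpha\in\Aut(G)$ with $\alpha(\rho(\lambda))=\rho(\gamma\lambda\gamma^{-1})$ for all $\lambda\in\Lambda$. The map $\alpha^{-1}\circ u\circ\gamma$ is then equivariant. It is $G$-harmonic by \eqref{eq:symmetry}, because $\gamma$ is a measure preserving isometry. By Lemma \ref{lem:existence}, it equals $u\cdot g$ for some $g\in G$. In other words,
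\[ (u\circ\gamma\circ u^{-1})(x)=\alpha(x\cdot g)=\alpha(g)\cdot\alpha(g^{-1}\cdot x\cdot g)\qquad\text{for all }x\in G, \]
where $u^{-1}$ now denotes the inverse homeomorphism. This is an automorphism of $G$ followed by a left translation.

Thus $u$ identifies $\Gamma$ with a subgroup of $G\rtimes\Aut(G)$. Its image $A$ in $\Aut(G)$ is finite, since the finite index subgroup $\Lambda$ acts by left translations. The group $\Gamma\leq G\rtimes A$ acts freely and properly discontinuously on $G\cong\R^N$, so it is discrete and torsion-free \cite[Proposition 2.45]{Hatcher}. Therefore $u$ descends to a homeomorphism from $X$ onto the $N$-dimensional infranilmanifold $\Gamma\backslash G$. This contradicts the choice of $X$ and proves the theorem.

Finally, $u$ is locally Lipschitz and satisfies the lower bound of Lemma \ref{lem:injective}. By compactness, the map $X\to\Gamma\backslash G$ is Lipschitz with $\frac12$-H\"older inverse, for any Riemannian metric on $\Gamma\backslash G$. So the same argument proves the refinement stated after Theorem \ref{thm:main}.
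\end{proof}

\end{document}
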